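\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Medians, Oscillations, and Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pasquariello and Uriarte-Tuero dominated a function by a sparse sum of the median differences $M_t(f,Q)-M_s(f,Q)$, and deduced characterizations of $BMO$ and of the $A_p$ distance weights. Their argument gives constants of order $2^n(t-s)^{-2}$. We prove the sparse bound with the optimal dependence $(t-s)^{-1}$. For $s,t$ away from $0$ and $1$, we show that its best constant is $2^n/(t-s)$ up to a factor $n\log(2n/(t-s))$. For $BMO$ we obtain
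\[\|f\|_{BMO}\le \frac{Cn\log(2n)}{t-s}\,\sup_Q\,[M_t(f,Q)-M_s(f,Q)],\]
and we prove that $Cn\log(2n)$ cannot be replaced by an absolute constant. The characterizations of $BMO$ and of the $A_p$ distance weights are extended to nondoubling measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Quick overview}

Pasquariello and Uriarte-Tuero \cite{PU} discovered that the gap between any two medians of a function controls its whole oscillation. They proved a pointwise sparse bound and derived from it a characterization of $BMO$. This in turn identifies the sets $E\subset\R^n$ for which a power of $\dist(\cdot,E)$ is a Muckenhoupt weight.

These results hold for all levels $0<s<t<1$, with constants that must blow up as $t-s\to0$. The proof in \cite{PU} needs a doubling measure, and it gives constants of order $2^n(t-s)^{-2}$. Here we ask for the true constants. Our contributions are the following.

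\begin{enumerate}
\item We prove the sparse bound with the optimal dependence on $t-s$ (Theorem \ref{thm:sparse}).
\item We show that the factor $2^n/(t-s)$ is unavoidable in it (Theorem \ref{thm:lower}).
\item We prove the characterizations of $BMO$ and $BLO$ with the optimal dependence on $t-s$, and without doubling. For Lebesgue measure the factor $2^n$ drops to $n\log(2n)$ (Theorem \ref{thm:BMO}).
\item We disprove the natural guess that the last constant is $C/(t-s)$ with $C$ absolute (Theorem \ref{thm:high}).
\item We characterize the $A_p$ distance weights for nondoubling measures, with an explicit exponent whose order in the porosity constants is optimal (Theorem \ref{thm:dist}).
\end{enumerate}

\subsection*{More detailed overview}

Call a Radon measure $\mu$ on $\R^n$ \emph{admissible} if it vanishes on every hyperplane $\{x_i=a\}$. All absolutely continuous measures are admissible, doubling or not. For a cube $Q$ with $\mu(Q)>0$, let $\mu_Q$ be the normalized restriction of $\mu$ to $Q$. For a real-valued measurable $f$ and $0\le s<t<1$, put
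\[M_s(f,Q)=\sup\{\lambda:\mu_Q(f<\lambda)\le s\},\qquad d_{s,t}(f,Q)=M_t(f,Q)-M_s(f,Q),\]
and $\|f\|_{s,t}=\sup_Q d_{s,t}(f,Q)$. When no measure is named, $\mu$ is Lebesgue measure.

Let $0<s<t<1$. By \cite[Theorem 1.1]{PU}, there are constants $K,\eta$ such that every $f$ on a cube $Q_0$ admits an $\eta$-sparse family $\mc S$ of subcubes of $Q_0$ with
\begin{equation}\label{eq:formula}
|f(x)-M_s(f,Q_0)|\le K\sum_{Q\in\mc S}d_{s,t}(f,Q)\chi_Q(x)\quad\text{a.e. on }Q_0.
\end{equation}
The quantity that matters on integrating \eqref{eq:formula} is $K/\eta$. Let $\Lambda(s,t,n)$ be its infimum over all valid pairs. Our first two theorems estimate it.

\begin{theorem}\label{thm:sparse}
For all $0<s<t<1$, the bound \eqref{eq:formula} holds with $K=1$ and
\[\frac1\eta=\frac{25\,n\,2^n}{t-s}\,\min\Big\{3^n,\ \log_2\frac{24n}{t-s}\Big\}.\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $0<s<t<1$ we have $\Lambda(s,t,n)\ge 1/(4(t-s))$. For every $0<\kappa<1/2$ there is $c_\kappa>0$ such that
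\[\Lambda(s,t,n)\ge c_\kappa\,\frac{2^n}{t-s}\qquad\text{whenever }\kappa\le s<t\le1-\kappa\text{ and }n\geq 1.\]
\end{theorem}

Thus $\Lambda(s,t,n)\approx_n(t-s)^{-1}$ on the whole range of $s$ and $t$. Together with the upper bound from \cite{PU}, we also get $\Lambda(s,t,n)\approx_{s,t}2^n$. When all the parameters vary and $\kappa\le s<t\le 1-\kappa$, our two bounds differ by a factor $O_\kappa(n\log(2n/(t-s)))$, which we have not been able to remove.

The integral consequence of \eqref{eq:formula} behaves much better than \eqref{eq:formula} itself. Set $N=3^n$ for a general admissible measure, and $N=n\log(2n)$ for Lebesgue measure.

\begin{theorem}\label{thm:BMO}
There are absolute constants $c,C>0$ with the following property. Let $\mu$ be admissible, $0\le s<t<1$ and $\|f\|_{s,t}\le B$, where $0<B<\infty$. Then for every cube $Q$ with $\mu(Q)>0$,
\begin{equation}\label{eq:exp}
\int\exp\Big(\frac{c(t-s)}{NB}\,\big|f-M_{(s+t)/2}(f,Q)\big|\Big)\,d\mu_Q\le2 .
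\end{equation}
Consequently
\[\|f\|_{BMO(\mu)}\le\frac{CN}{t-s}\|f\|_{s,t},\qquad \|f\|_{BLO(\mu)}\le\frac{CN}{t}\|f\|_{0,t}.\]
\end{theorem}

Chebyshev's inequality gives the converse bounds, so \cite[Theorem 1.2]{PU} holds for every admissible measure. The dependence on $t-s$ is optimal. Indeed, on each cube the law of $f(x)=\dist(x_1,\Z)$ has density at least $1$ on its range. Hence $\|f\|_{s,t}\le t-s$, while $\|f\|_{BMO}\ge1/8$ and $\|f\|_{BLO}\geq 1/4$.

The John--Nirenberg inequality was recently shown to be dimension-free \cite{Xie}. One might therefore expect Theorem \ref{thm:BMO} to hold for Lebesgue measure with $N=1$. It does not.

\begin{theorem}\label{thm:high}
There is an absolute $c>0$ such that the following holds. Let $\eps>0$ be small, $s=(1-\eps)/2$ and $t=(1+\eps)/2$. For all sufficiently large $n$ there is a nonconstant $f\in L^\infty(\R^n)$ with
\[\|f\|_{BMO}\ge c\,(t-s)^{-5/4}\,\|f\|_{s,t}.\]
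\end{theorem}

So the exponent of $(t-s)^{-1}$ is exactly $1$ in each dimension, but no bound that is uniform in the dimension can have this exponent. We do not claim that $5/4$, or the factor $n\log(2n)$, is sharp.

Finally, let $E\subset\R^n$ be nonempty with $\mu(\overline E)=0$, and write $d_E=\dist(\cdot,E)$. Given $0<s<t<1$ and $0<\delta<1$, we say that $E$ is \emph{$(s,t,\delta)$-porous} for $\mu$ if, for all $r>0$ and all cubes $Q$ of positive measure,
\[\mu_Q(d_E\ge r)\ge1-t\quad\Longrightarrow\quad\mu_Q(d_E\ge\delta r)\ge1-s .\]
For Lebesgue measure this is the median porosity of \cite{PU}, up to a change of constants; see \cite[Section 7]{PU}.

\begin{theorem}\label{thm:dist}
Let $\mu$ be admissible and $1<p<\infty$. Then $d_E^{-\alpha}\in A_p(\mu)$ for some $\alpha>0$ if and only if $E$ is $(s,t,\delta)$-porous for $\mu$ for some $s,t,\delta$. In that case
\[[d_E^{-\alpha}]_{A_p(\mu)}\le2^p\qquad\text{for}\qquad|\alpha|\le\min\{1,p-1\}\,\frac{c\,(t-s)}{N\log(1/\delta)},\]
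with $c$ and $N$ as in Theorem \ref{thm:BMO}. Conversely, if $\kappa\le s<t\le1-\kappa$ and $\log(1/\delta)\ge C_\kappa/(t-s)$, there is an $(s,t,\delta)$-porous set for Lebesgue measure with $d_E^{-\alpha}\notin A_2$ for all $\alpha>C_\kappa(t-s)/\log(1/\delta)$.
\end{theorem}

\subsection*{Outline of the article}
Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:sparse} we construct the sparse family and reduce Theorem \ref{thm:sparse} to a packing estimate. Section \ref{sec:history} discusses earlier work. The packing estimate and Theorem \ref{thm:lower} are proved in Section \ref{sec:proofs}. Theorems \ref{thm:BMO}, \ref{thm:high} and \ref{thm:dist} are proved in Sections \ref{sec:BMO}, \ref{sec:high} and \ref{sec:dist}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}
Cubes are products of intervals $[a_i,b_i)$ of a common length $l(Q)$. The dyadic subcubes of $Q_0$ form the family $\mc D(Q_0)$, and $\widehat R$ is the parent of $R$. The classes $BMO(\mu)$, $BLO(\mu)$ and $A_p(\mu)$ are defined in the usual way, using $\mu_Q$-averages over cubes of positive measure. Constants implied by $\lesssim$ are absolute unless stated otherwise. Throughout,
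\[\eps=t-s.\]

\subsection{Median Values}
We write $M_u(Q)$ for $M_u(f,Q)$, and define $M_u(X)$ and $d_{s,t}(X)$ for a random variable $X$ in the same way. Medians commute with continuous nondecreasing maps. From $\mu_Q(f<M_u(Q))\le u\le\mu_Q(f\le M_u(Q))$ we get
\begin{equation}\label{eq:mass}
\mu_Q\big(M_u(Q)\le f\le M_v(Q)\big)\ge v-u\qquad(u<v).
\end{equation}
Define the \emph{window}, the \emph{inner window} and the \emph{middle value} of $Q$ by
\[J(Q)=[M_s(Q),M_t(Q)],\quad J'(Q)=[M_{s+\eps/3}(Q),M_{t-\eps/3}(Q)],\quad m(Q)=M_{s+\eps/2}(Q).\]
For $\mu$-a.e.\ $x$ we have $m(Q)\to f(x)$ as dyadic cubes $Q$ shrink to $x$. To see this, apply the martingale convergence theorem to the indicators of $\{f<q\}$, $q\in\mathbb Q$. For Lebesgue measure the same holds for arbitrary cubes containing $x$.

\begin{lemma}\label{lem:cross}
Let $W_0\supset W_1\supset\cdots$ be cubes with $\mu(W_j)\ge(1-\eps/6)\mu(W_{j-1})>0$. Then $J'(W_j)$ contains $m(W_{j-1})$ and $m(W_j)$ for every $j\ge1$. Hence, if a subsequence of $m(W_j)$ tends to $y$, every number strictly between $m(W_0)$ and $y$ lies in some $J'(W_j)$ with $j\ge1$.
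\end{lemma}

\begin{proof}
The measures $\mu_{W_j}$ and $\mu_{W_{j-1}}$ differ by at most $\eps/6$ on every set. So $M_u(W_j)\le M_{u+\eps/6}(W_{j-1})$, and the same holds with the two cubes exchanged. Take $u=s+\eps/3$ in the first inequality and $u=s+\eps/2$ in the second.
\end{proof}

\subsection{Sparse Families}
A family $\mc S$ is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mc S$, with $\mu(E_Q)\ge\eta\mu(Q)$. We use H\"anninen's theorem \cite{Han}: for a Radon measure without atoms, a countable family of cubes is $\eta$-sparse if and only if
\begin{equation}\label{eq:carleson}
\sum_{Q\in\mc A}\mu(Q)\le\eta^{-1}\mu\Big(\bigcup_{Q\in\mc A}Q\Big)\qquad\text{for every finite }\mc A\subset\mc S.
\end{equation}

\section{Pointwise Sparse Bounds}\label{sec:sparse}

Fix an admissible $\mu$ and a cube $Q_0$. Let $R\in\mc D(Q_0)$ with $R\ne Q_0$ and $\mu(R)>0$. For $1\le u\le2$, let $R_u$ be the dilate of $R$ by the factor $u$ about the vertex that it shares with $\widehat R$. Then $R=R_1\subset R_u\subset R_2=\widehat R$, and $\mu(R_u)$ is continuous in $u$. Choose $1=u_0<\dots<u_q=2$ with
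\[\mu(R_{u_{i-1}})\ge(1-\eps/6)\,\mu(R_{u_i}).\]
For Lebesgue measure we take $u_i=1+i2^{-k_0}$, where $k_0=\lceil\log_2(6n/\eps)\rceil$.

The cubes $W=R_{u_i}$ with $i<q$ are called \emph{links}. A link determines its \emph{base} $R(W)=R$ and its \emph{parent} $P(W)=\widehat R$. Its \emph{generation} is that of its base. Each generation has finitely many links, and we list all links in order of increasing generation.

For a.e.\ $x$, the links whose bases contain $x$ form, together with $Q_0$, a chain as in Lemma \ref{lem:cross}. Therefore, for $\mu$-a.e.\ $x\in Q_0$,
\begin{equation}\label{eq:cross}
\begin{gathered}
\text{every $\lambda$ strictly between $m(Q_0)$ and $f(x)$}\\ \text{lies in $J'(W)$ for some link $W$ with $x\in R(W)$.}
\end{gathered}
\end{equation}

Links have a property of Besicovitch type. The \emph{type} of a link $W$ at a point $z\in W$ is the vector in $\{-,0,+\}^n$ that records, for each $i$, whether the $i$-th side of $R(W)$ lies to the left of $z_i$, contains $z_i$, or lies to its right.

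\begin{lemma}\label{lem:type}
Let $V,W$ be links containing $z$, and let the generation of $W$ be at least that of $V$. Then $R(W)\subset V$ in each of the following cases:
\begin{enumerate}
\item $V$ and $W$ have the same type at $z$;
\item $\mu$ is Lebesgue measure and the generations differ by more than $k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parents contain $z$, so $P(W)\subset P(V)$. Denote the $i$-th side of a cube by a subscript. If the common type is $0$ in coordinate $i$, then $R(W)_i$ and $R(V)_i$ are dyadic intervals containing $z_i$, so $R(W)_i\subset R(V)_i\subset V_i$. If it is $-$, then $R(V)_i$ is the left half of $P(V)_i$. Hence $V_i\supset[\inf P(V)_i,z_i]\supset R(W)_i$. The type $+$ is symmetric, and (1) follows.

In case (2), $V$ is a union of dyadic cubes of side $2^{-k_0}l(R(V))\ge l(P(W))$. Since $P(W)$ meets $V$, it is contained in $V$.
\end{proof}

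Now let $0<s<t<1$. Go through the links in order, and \emph{select} $W$ if
\[J'(W)\not\subset\bigcup\{J(V): V\text{ selected earlier},\ R(W)\subset V\}.\]
For a selected $W$, fix a point $\lambda_W\in J'(W)$ outside this union. Thus
\begin{equation}\label{eq:P}
V\text{ selected before }W\ \text{ and }\ R(W)\subset V\quad\Longrightarrow\quad\lambda_W\notin J(V).
\end{equation}

\begin{proposition}\label{prop:pack}
For Lebesgue measure, every finite family $\mc A$ of selected links satisfies
\[\sum_{W\in\mc A}|W|\le\frac{24\,n\,2^n}{\eps}\,\min\{3^n,k_0+1\}\,\Big|\bigcup_{W\in\mc A}W\Big|.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $\mc S$ consist of $Q_0$ and the selected links. By \eqref{eq:cross} and the selection rule, for a.e.\ $x$ the open interval between $m(Q_0)$ and $f(x)$ is covered by the windows of the selected links containing $x$. Also $|m(Q_0)-M_s(Q_0)|\le d_{s,t}(f,Q_0)$. Comparing lengths gives \eqref{eq:formula} with $K=1$. Since $k_0+1\le\log_2(24n/\eps)$ and the cube $Q_0$ adds at most $1$ to the constant, Proposition \ref{prop:pack} gives \eqref{eq:carleson} with the stated $\eta$.
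\end{proof}

\section{Comparison to Previous Work}\label{sec:history}

Median characterizations of $BMO$ go back to John \cite{John} and Str\"omberg \cite{Str}, and pointwise formulas to Lerner \cite{L10} and Hyt\"onen \cite{Hyt}. The closest earlier work is \cite{PU}, from which we take the idea of joining a dyadic cube to its parent by slowly growing cubes. There, a dyadic stopping family with sparseness of order $\eps$ is built first. Each stopping cube $R$ then receives a whole chain, of total volume of order $2^n|R|/\eps$. This gives $\Lambda\lesssim2^n\eps^{-2}$, a bound that is not stated in \cite{PU} but can be read from its Section 5.

We select the links individually, and let a selected link serve all the bases that it contains. The new difficulty is that the natural sets $W\cap f^{-1}(J(W))$ may overlap without bound, because a small cube can have a much wider window than the larger cubes around it. The counting argument of Section \ref{sec:proofs} deals with this.

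Mateu, Mattila, Nicolau and Orobitg \cite{MMNO} proved the John--Nirenberg inequality for admissible measures, and Lerner \cite{L03} extended the John--Str\"omberg theorem to all absolutely continuous measures. Our nondoubling argument follows the plan of \cite{MMNO}: continuity produces cubes of prescribed density, and a covering with bounded overlap is extracted. The factor $n\log(2n)$ comes from the covering method of Stein and Str\"omberg \cite{SS}, in a form close to that of \cite{Lin,NT}.

Xie \cite{Xie} proved the dimension-free John--Nirenberg inequality by answering a question of Cwikel, Sagher and Shvartsman \cite{CSS}. That answer also gives a dimension-free constant in the median characterization of $BMO$ when $s$ and $1-t$ lie below a small absolute threshold. Theorems \ref{thm:lower} and \ref{thm:high} show two limits of this phenomenon: it does not extend to the pointwise formula, and it is incompatible with the optimal dependence on $t-s$.

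For distance weights, the $A_1$ case is treated in \cite{ALMV}, and an independent $A_p$ characterization is due to G\'omez Vargas \cite{GV}. One-sided and parabolic versions of the results of \cite{PU} appear in \cite{GU,LV}.

\section{Proof of Proposition \ref{prop:pack} and Theorem \ref{thm:lower}}\label{sec:proofs}

\subsection{The packing estimate}

Let $\mc A$ be a finite family of selected links. Each $W\in\mc A$ has two \emph{halves} $(W,I)$, where
\[I=[M_s(W),\lambda_W]\qquad\text{or}\qquad I=[\lambda_W,M_t(W)].\]
Since $\lambda_W\in J'(W)$, \eqref{eq:mass} gives
\begin{equation}\label{eq:half}
|W\cap f^{-1}(I)|\ge\eps|W|/3 .
\end{equation}
List the halves by increasing generation, and within a generation by increasing length of $I$. Going through this list, call $(W,I)$ a \emph{witness} if there is no earlier witness $(V,I')$ such that $P(W)\subset P(V)$ and $I$ contains an endpoint of $I'$. This is the familiar greedy way of piercing a family of intervals. Let $\mc W$ be the set of witnesses.

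\begin{lemma}\label{lem:count}
We have $\displaystyle\sum_{W\in\mc A}\chi_{R(W)}\le4\sum_{(V,I')\in\mc W}\chi_{P(V)}$.
\end{lemma}

\begin{proof}
Fix $z$. Let $\Pi$ be the set of endpoints of the intervals $I'$, where $(V,I')\in\mc W$ and $z\in P(V)$. Let $W\in\mc A$ with $z\in R(W)$. Each half of $W$ either is a witness or contains an endpoint of an earlier one whose parent contains $P(W)$. So both halves meet $\Pi$. Put
\[p_W=\max\big(\Pi\cap(-\infty,\lambda_W]\big),\qquad q_W=\min\big(\Pi\cap[\lambda_W,\infty)\big).\]
Then $\lambda_W\in[p_W,q_W]\subset J(W)$.

Suppose that two such links $V,W$ give the same pair, with $V$ selected first. Then $\lambda_W\in J(V)$ and $R(W)\subset R(V)\subset V$, contrary to \eqref{eq:P}. So $W\mapsto(p_W,q_W)$ is injective. The points $p_W$ and $q_W$ are equal or consecutive in $\Pi$, so there are at most $2\,\#\Pi$ pairs. Each witness contributes at most two points to $\Pi$.
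\end{proof}

\begin{lemma}\label{lem:overlap}
No point belongs to more than $\min\{3^n,k_0+1\}$ of the sets $W\cap f^{-1}(I)$, $(W,I)\in\mc W$.
\end{lemma}

\begin{proof}
Let $z$ belong to the sets of two witnesses, $(V,I')$ and a later one $(W,I)$. Then $P(W)\subset P(V)$. The intervals $I$ and $I'$ both contain $f(z)$, and $I$ contains no endpoint of $I'$. So $I$ lies in the interior of $I'$.

In particular $I$ is strictly shorter than $I'$. By the ordering of the halves, $V$ has strictly smaller generation than $W$, and so it was selected first. Moreover $\lambda_W\in I\subset J(V)$, so \eqref{eq:P} gives $R(W)\not\subset V$. By Lemma \ref{lem:type}, $V$ and $W$ have different types at $z$, and their generations differ by a number between $1$ and $k_0$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pack}]
Split $\mc A$ into $n$ classes according to
\[2^{j-1}\le|W|/|R(W)|<2^j,\qquad j=1,\dots,n.\]
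It suffices to prove the estimate for each class, without the factor $n$. So assume that $\mc A$ is a single class. Then $|P(V)|\le2^{n-j+1}|V|$ for all $V\in\mc A$. By Lemma \ref{lem:count},
\[\sum_{W\in\mc A}|W|\le2^j\sum_{W\in\mc A}|R(W)|\le4\cdot2^j\sum_{(V,I')\in\mc W}|P(V)|\le8\cdot2^n\sum_{(V,I')\in\mc W}|V|.\]
By \eqref{eq:half} and Lemma \ref{lem:overlap}, the last sum is at most $3\eps^{-1}\min\{3^n,k_0+1\}\,|\bigcup\mc A|$.
\end{proof}

\begin{remark}
Let $\mu$ be admissible with $\mu(\widehat R)\le D\mu(R)$ for all $R\in\mc D(Q_0)$. The same proof, without the splitting into classes, gives \eqref{eq:formula} with $K=1$ and $\eta^{-1}=1+12\cdot3^nD^2/\eps$. We do not know whether the pointwise formula holds for all admissible measures.
\end{remark}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $Q_0=[0,1)^n$, and suppose that \eqref{eq:formula} holds with constants $K,\eta$. An $\eta$-sparse family of subcubes has total volume at most $1/\eta$. For $f(y)=y_1$ we have $d_{s,t}(f,Q)\le\eps$ and $\int_{Q_0}|f-s|\ge1/4$. Integrating \eqref{eq:formula} gives the first assertion. It also gives the second for bounded $n$, so we assume that $n$ is large in terms of $\kappa$.

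\emph{Step 1: a small set that nearly fills many corner cubes.}
Put
\[\beta=\frac\kappa{20},\qquad T^2=\frac{33}\beta,\qquad n'=n-1,\qquad\delta=\frac{T^2}{n'},\qquad\rho=\frac\beta{2n}\le\delta.\]
Let $S(y)=\sum_{i\ge2}(y_i-\frac12)$, and let $Z(y)$ be the number of $i\ge2$ with $\min(y_i,1-y_i)<\delta$. Define
\[G=\{y\in Q_0:S(y)\ge T\sqrt{n'}\ \text{ or }\ Z(y)\le\tfrac74T^2\}.\]
On $Q_0$, the variable $S$ has mean $0$ and variance $n'/12$, while $Z$ has mean $2T^2$ and variance at most $2T^2$. Chebyshev's inequality gives $|G|\le\beta$.

Let $\mc V$ be the set of vertices $v\in\{0,1\}^n$ with $v_1=1$ and $S(v)\ge9T\sqrt{n'}$. By the central limit theorem, $\#\mc V\gtrsim_\kappa2^n$. For $v\in\mc V$ let $U_v=\{y\in Q_0:|y-v|_\infty<\rho\}$, and note that $U_v\subset G$. We claim that
\begin{equation}\label{eq:corner}
|W\setminus G|\le\beta|W|\quad\text{if the cube $W\subset Q_0$ meets some $U_v$ and }\ \ell:=l(W)\le1-2\delta .
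\end{equation}
If $\ell\le2/3$, then on $W$ the variable $S$ has mean at least $(1-\ell)S(v)-n\rho\ge2T\sqrt{n'}$ and variance at most $n'/12$. If $\ell>2/3$, then each side of $W$ misses the $\delta$-neighborhood of $1-v_i$. So the mean and the variance of $Z$ on $W$ are at most $n'\delta/\ell\le\frac32T^2$. In both cases Chebyshev's inequality gives \eqref{eq:corner}.

\emph{Step 2: the function.} We find $f:Q_0\to[0,1]$ such that, for all cubes $W\subset Q_0$,
\begin{enumerate}
\item[(i)] $f=1$ on every $U_v$;
\item[(ii)] $M_s(W)=M_t(W)=0$ if $l(W)\ge1-2\rho$;
\item[(iii)] $M_s(W)=M_t(W)=1$ if $W$ is as in \eqref{eq:corner};
\item[(iv)] $d_{s,t}(f,W)\le4\eps/\kappa$ if $l(W)\ge1/2$.
\end{enumerate}
The cubes in (ii) have volume at least $1-\beta$. So if $\eps\ge1/8$, the function $f=\chi_G$ works. If $\eps<1/8$, put
\[X=2y_1+\chi_G,\qquad x_0=2t+6\beta\le2,\qquad f=\min\{1,\,2(X-x_0)_+\}.\]
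Property (i) is clear. We have $|\{X<x_0\}|\ge t+2\beta$. So $\mu_W(X<x_0)>t$ for the cubes in (ii), which proves (ii).

For a cube as in (iii), the first side ends within $\rho$ of $1$, so $\mu_W(y_1<u)\le u+\rho$ for $u\geq 0$. Since $x_0+\frac12\le1+2(s-2\beta)$, we obtain
\[\mu_W(X<x_0+\tfrac12)\le\beta+(s-2\beta+\rho)\le s.\]
This proves (iii).

For (iv), note that $\chi_G$ does not depend on $y_1$. So the law of $X$ on $W$ is a mixture of the uniform laws on an interval of length $2l(W)\in[1,2]$ and on its translate by $1$. Its density is at least $\kappa/2$ wherever its distribution function lies in $[\kappa,1-\kappa]$. Hence $d_{s,t}(X,W)\le2\eps/\kappa$, which gives (iv).

\emph{Step 3: counting.} Let $W$ meet some $U_v$ and have $d_{s,t}(f,W)>0$. By (ii), it meets only one of the sets $U_v$. By (iii), $|W|\ge(1-2\delta)^n\gtrsim_\kappa1$. So (iv) gives $d_{s,t}(f,W)\lesssim_\kappa\eps|W|$. Evaluate \eqref{eq:formula} at a typical point of each $U_v$, where its left side equals $1$, and add. We get
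\[2^n\lesssim_\kappa\#\mc V\lesssim_\kappa K\eps\sum_{W\in\mc S}|W|\le K\eps/\eta.\qedhere\]
\end{proof}

\begin{remark}
The same example applies to the formula of Lerner and Hyt\"onen, in which $d_{s,t}(f,W)$ is replaced by $\omega_a(f,W)=\inf_c((f-c)\chi_W)^*(a|W|)$. If $2\beta\le a$, then $\omega_a(\chi_G,W)=0$ for the cubes in (ii) and (iii). So for each fixed $a$ that formula also requires $K/\eta\gtrsim_a2^n$, even when non-dyadic cubes are allowed.
\end{remark}

\section{Proof of Theorem \ref{thm:BMO}}\label{sec:BMO}

Fix a cube $Q_0$ of positive measure and write $m=m(Q_0)$. All sets below are taken inside $Q_0$. Everything rests on the following growth lemma.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C$ such that, if $\|f\|_{s,t}\le B$ and $\lambda>m+CNB/\eps$, then
\[\mu(f>\lambda)\le\frac{CN}{\eps}\,\mu(|f-\lambda|\le B).\]
The same bound holds for $\mu(f<\lambda)$ if $\lambda<m-CNB/\eps$.
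\end{lemma}

\begin{proof}
The two assertions have the same proof, and we give the first. Put $E=\{f>\lambda\}$ and $G=\{|f-\lambda|\le B\}$. By \eqref{eq:mass},
\begin{equation}\label{eq:rich}
\lambda\in J'(W)\quad\Longrightarrow\quad\mu(G\cap W)\ge\eps\mu(W).
\end{equation}

\emph{Admissible measures.} Go through the links with $\lambda\in J'(W)$ in order, and keep $W$ unless $R(W)$ lies in a link already kept. By \eqref{eq:cross}, the kept links cover almost all of $E$. By Lemma \ref{lem:type}(1), no point lies in more than $3^n$ of them. Summing \eqref{eq:rich} gives $\eps\mu(E)\le3^n\mu(G)$.

\emph{Lebesgue measure.} Take $Q_0=[0,1)^n$. The cubes $W(x,r)=(1-r)x+rQ_0$, $0<r\le1$, contain $x$ and increase with $r$. Apply Lemma \ref{lem:cross} along $r_j=(1-\eps/6)^{j/n}$. For a.e.\ $x\in E$ there is a first $j\ge1$ with $\lambda\in J'(W(x,r_j))$. Write $r(x)=r_j$ and $W_x=W(x,r(x))$; this choice is measurable in $x$. The same lemma gives $J'(W(x,r_j))\subset[m-jB,m+jB]$. So if $\lambda>m+6n\log(6n)B/\eps$, then $r(x)<1/(6n)$.

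Let
\[E_k=\{x\in E:e^{-(k+1)/n}<r(x)\le e^{-k/n}\},\qquad q=\lceil n\log n\rceil+1.\]
Restrict $k$ to a residue class modulo $q$ for which the union $E'$ of the sets $E_k$ has measure at least $|E|/q$. If $y\in E_i$, $x\in E_k$ and $i<k$ are both in this class, then $r(x)\le r(y)/n$. If in addition $W_x$ meets $W_y$, then $x$ lies in the concentric dilate $W_y^*=(1+2/n)W_y$. Note that $|W_y^*|\le e^2|W_y|$.

Define recursively
\[F_k=\Big\{x\in E_k:\sum_{i<k}g_i^*(x)\le1\Big\},\qquad g_k=\int_{F_k}\frac{\chi_{W_y}}{|W_y|}\,dy,\qquad g_k^*=\int_{F_k}\frac{\chi_{W_y^*}}{|W_y|}\,dy,\]
and let $F=\bigcup_kF_k$. By Chebyshev's inequality, $|E'\setminus F|\le\sum_k\int g_k^*\le e^2|F|$. Hence $|E|\le9q|F|$.

We claim that $\sum_kg_k\le7$. If $E_k$ is nonempty, then $\sigma=e^{-k/n}\le1/(2n)$. The set of $y$ with $z\in W(y,\sigma)$ has measure at most $(\sigma/(1-\sigma))^n\le2\sigma^n$, while $|W_y|\ge\sigma^n/e$ on $E_k$. Thus $g_k(z)\le2e$. If $g_k(z)>0$, choose $x\in F_k$ with $z\in W_x$. Every $W_y$ from an earlier class that contains $z$ has $x\in W_y^*$. So
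\[\sum_{i<k}g_i(z)\le\sum_{i<k}g_i^*(x)\le1.\]
All partial sums are therefore at most $1+2e\le7$, as claimed. Finally, by \eqref{eq:rich},
\[\eps|F|\le\int_F\frac{|G\cap W_y|}{|W_y|}\,dy=\int_G\sum_kg_k\le7|G|.\]
Hence $|E|\le63q|G|/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMO}]
Let $\phi(u)=\mu_{Q_0}(|f-m|>u)$. For $u>CNB/\eps+2B$, Lemma \ref{lem:growth} gives
\[\phi(u+B)\le\phi(u)\le\frac{CN}\eps\,[\phi(u-2B)-\phi(u+B)].\]
Thus $\phi(u+B)\le(1+\eps/(CN))^{-1}\phi(u-2B)$. Iterating, we get $\phi(u)\lesssim\exp(-c'\eps u/(NB))$ for all $u>0$, with $c'$ absolute. This implies \eqref{eq:exp} for a small absolute $c$.

In particular $\int|f-m|\,d\mu_{Q_0}\lesssim NB/\eps$, which is the $BMO$ bound. If $s=0$, then $m$ exceeds the essential infimum of $f$ on $Q_0$ by at most $B$, and the $BLO$ bound follows.
\end{proof}

\section{Theorem \ref{thm:BMO} fails with an absolute constant}\label{sec:high}

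We prove Theorem \ref{thm:high}. The starting point is the linear function $n^{-1/2}\sum_i(y_i-\frac12)$ on $[0,1)^n$. On a cube of the grid of side $1/k$, its median is its value at the center, and any point of the cube determines that value. We can therefore flatten the function near this median, for many $k$ at once. A cutoff then ensures that only cubes resembling grid cubes need to be tested.

Let $w=4\eps$ and $L=\lfloor c_0\eps^{-1/4}\rfloor$, where $c_0$ is a small absolute constant and $\eps$ is small. Let $\psi$ be the odd function that vanishes on $[0,w]$, equals $u$ for $u\ge(L+1)w$, and is affine in between. For $X=(X_0,\dots,X_L)\in\R^{L+1}$ define
\[\Phi_j(u)=X_j+\psi(u-X_j),\qquad\Psi(X)=\Phi_1\circ\Phi_2\circ\cdots\circ\Phi_L(X_0).\]
Each $\Phi_j$ is nondecreasing and $(1+1/L)$-Lipschitz. It moves points by at most $w$, and it fixes $u$ if $|u-X_j|\ge(L+1)w$. In particular $|\Psi(X)-X_0|\le Lw$. The map $(u,X_j)\mapsto\Phi_j(u)$ is $(1+2/L)$-Lipschitz for the maximum norm, so $\Psi$ is $e^2$-Lipschitz for that norm.

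On $\R$ put $\varphi_0(x)=x$ and $\varphi_j(x)=(\lfloor jx\rfloor+\frac12)/j$ for $j\ge1$. Let $P_k$ be the operator on $L^2[0,1]$ that averages over the $k$ cells $[i/k,(i+1)/k)$.

\begin{lemma}\label{lem:gauss}
Let $k\ge1$. Let $X=(X_0,\dots,X_L)$ be a Gaussian vector with covariances
\begin{equation}\label{eq:cov}
\langle\varphi_i-P_k\varphi_i,\ \varphi_j-P_k\varphi_j\rangle_{L^2[0,1]}
\end{equation}
and arbitrary means $z_j$, subject only to $z_k=z_0$ if $k\le L$. Then
\[d_{\frac12-\eps,\frac12+\eps}(\Psi(X))\lesssim\eps/L.\]
\end{lemma}

\begin{proof}
The variable $U=X_0-z_0$ has variance $1/(12k^2)$. If $j\mid k$, then $X_j$ is constant.

Let $1\le j\le L$ with $j\nmid k$, and put $L^*=\max\{k,L\}$. The variance of $X_j$ given $U$ is at least the squared distance from $\varphi_j$ to the functions that are affine on each cell. The function $\varphi_j$ jumps by $1/j$ at the points $i/j$. The fractional parts of $ik/j$, $0\le i<j$, run equally often through the multiples of $1/q$, where $q=j/\gcd(j,k)\ge2$. So at least $j/5$ of the jumps lie in the closed middle third of a cell.

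The intervals of radius $1/(3L^*)$ around these jumps are disjoint. Each lies in one cell and contains only one jump, so each contributes $\gtrsim1/(j^2L^*)$ to the squared distance. The conditional variance is therefore $\gtrsim(L^*)^{-2}$, and the conditional density of $X_j$ is $\lesssim L^*$.

Let $\mc B$ be the event that $|X_0-X_j|\le(2L+1)w$ for some $j\le L$ with $j\nmid k$. We have shown that $\PP(\mc B\mid U)\lesssim L^2wL^*$. For small $c_0$ this gives
\begin{equation}\label{eq:bad}
\PP(\mc B\mid U)\le\frac{\max\{k,L\}}{12L^2}.
\end{equation}
All intermediate values in the definition of $\Psi$ lie within $Lw$ of $X_0$. So outside $\mc B$ the maps $\Phi_j$ with $j\nmid k$ have no effect, and $\Psi(X)=H(X_0)$. Here $H$ is the composition of the $\Phi_j$ with $j\mid k$. It is a deterministic, nondecreasing, $e$-Lipschitz function.

\emph{Case 1: $k\le L$.} The first map applied in $H$ is $\Phi_k$, and $X_k=z_0$. So $H$ is constant on $[z_0-w,z_0+w]$. Call its value $h$, and note that $|h-z_0|\le Lw$. We have $\Psi\ge h$ if $U\ge-w$ and $\mc B$ fails, and also whenever $U>2Lw$. The density of $U$ is at most $3k/2$ everywhere, and at least $k$ on $[-w,w]$. By \eqref{eq:bad},
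\[\PP(\Psi<h)\le\PP(U<-w)+\PP(\mc B,\ |U|\le2Lw)\le\frac12-wk+\frac{6Lwk}{12L}\le\frac12-2\eps .\]
Likewise $\PP(\Psi>h)\le\frac12-2\eps$. So both medians equal $h$.

\emph{Case 2: $L<k\le L^2$.} Let $a<b$ be the two medians; if they are equal there is nothing to prove. Then $\PP(a<\Psi<b)\le2\eps$, and \eqref{eq:bad} gives $\PP(a<H(X_0)<b)\le3\eps$. It also shows that each of the events $H(X_0)\le a$ and $H(X_0)\ge b$ has probability at least $1/4$. So $\{a<H<b\}$ is an interval of length at least $(b-a)/e$ lying between the quartiles of $X_0$. There the density of $X_0$ is $\gtrsim k$. Hence $b-a\lesssim\eps/k\le\eps/L$.

\emph{Case 3: $k>L^2$.} For $j\ge1$, the function $\varphi_j-P_k\varphi_j$ is bounded by $1/j$ and lives on at most $j$ cells. So every $X_j$ has variance at most $1/k<L^{-2}$. Thus $\Psi(X)$ is an $(e^2/L)$-Lipschitz function of a standard Gaussian vector. By the Gaussian isoperimetric inequality \cite{Bor}, the $r$-neighborhood of a set has at least the Gaussian measure of the $r$-neighborhood of a half-space of the same measure. Apply this to $\{\Psi\le M_{1/2-\eps}(\Psi)\}$ with $r=C\eps$. The neighborhood has measure greater than $\frac12+\eps$, which gives the claim.
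\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We fix $\eps$ and let $n\to\infty$.

\emph{Step 1: the function.} For $y\in\R^n$ put
\[X_j(y)=n^{-1/2}\sum_{i=1}^n\big(\varphi_j(y_i)-\tfrac12\big),\qquad\nu_y=\frac1n\sum_{i=1}^n\delta_{y_i}.\]
Let $\nu$ be the uniform law on $[0,1)$. Let $\mc I$ consist of the set $\R\setminus[0,1)$ and the intervals $[a,b)\subset[0,1)$ with endpoints in $n^{-1}\Z$. For a probability measure $\sigma$ on $\R$, define
\[D(\sigma)=\max_{I\in\mc I}\frac{n\,|\sigma(I)-\nu(I)|}{1+\sqrt{n\nu(I)}},\qquad\zeta(\sigma)=\big(1-n^{-1/10}D(\sigma)\big)_+ .\]
With $\tau(u)=\max\{-1,\min\{1,u\}\}$, set
\[f(y)=\zeta(\nu_y)\,\tau\big(\Psi(X(y))\big).\]

Let $y$ be uniform on a cube $W$, so that its coordinates are independent. Let $\nu_W$ be the expectation of $\nu_y$. By Bernstein's inequality and a union bound, with probability $1-O(1/n)$ we have
\[n|\nu_y(I)-\nu_W(I)|\lesssim\big(1+\sqrt{n\nu_W(I)}\big)\log n\qquad\text{for all }I\in\mc I.\]
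Also $n\nu_W(I)\le(1+D(\nu_W))(1+\sqrt{n\nu(I)})^2$. So on this event
\[|D(\nu_y)-D(\nu_W)|\lesssim\sqrt{1+D(\nu_W)}\,\log n.\]
Treating $D(\nu_W)\le2n^{1/10}$ and $D(\nu_W)>2n^{1/10}$ separately, we conclude that
\begin{equation}\label{eq:cut}
\zeta(\nu_y)-\zeta(\nu_W)\to0\quad\text{in probability, uniformly in }W.
\end{equation}

For $W=[0,1)^n$ we have $\zeta(\nu_W)=1$, and $X_0$ tends in law to a centered Gaussian of variance $1/12$. Since $|\Psi-X_0|\le Lw$ is small, $\|f\|_{BMO}\gtrsim1$ for large $n$. As $\eps/L\approx\eps^{5/4}$, it remains to show that
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}d_{s,t}(f,W_n)\lesssim\eps/L
\end{equation}
for every sequence of cubes $W_n\subset\R^n$. We pass to subsequences freely.

\emph{Step 2: the relevant cubes.} If $D(\nu_{W_n})\ge n^{1/10}$, then $f\to0$ in probability on $W_n$ by \eqref{eq:cut}, and \eqref{eq:goal} holds. So assume that $D(\nu_{W_n})<n^{1/10}$. Then $\nu_{W_n}(\R\setminus[0,1))\le n^{-9/10}$. Approximating from inside and outside by intervals of $\mc I$, we also get
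\begin{equation}\label{eq:disc}
\big|\nu_{W_n}(I)-|I|\big|\lesssim n^{1/10}\big(n^{-1}+\sqrt{|I|/n}\big)\qquad\text{for every interval }I\subset[0,1).
\end{equation}
In particular $\nu_{W_n}\to\nu$ weakly.

Write $\ell_n=l(W_n)$, and let $\pi_n$ be the empirical law of the left endpoints of the sides of $W_n$. Then $\nu_{W_n}$ is the convolution of $\pi_n$ with the uniform law on $[0,\ell_n)$. Its density is at most $1/\ell_n$, so we may assume that $\ell_n\to\ell\in[0,1]$. On $W_n$,
\begin{equation}\label{eq:covn}
\operatorname{Cov}(X_i,X_j)=\int\operatorname{Cov}_{[a,a+\ell_n)}(\varphi_i,\varphi_j)\,d\pi_n(a),
\end{equation}
where the covariance under the integral is taken for the uniform law on the interval.

If $\ell=0$, then $\pi_n\to\nu$. The proportion of sides containing a jump of some $\varphi_j$, $1\le j\le L$, tends to $0$, and so do the covariances \eqref{eq:covn}. Thus $f$ differs from a constant depending on $n$ by a quantity tending to $0$ in probability, and \eqref{eq:goal} holds.

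Now let $\ell>0$. Write $1=q\ell_n+\gamma$ with $q$ an integer and $0\le\gamma<\ell_n$. Put $\beta=\min\{\gamma,\ell_n-\gamma\}$ and $A=[0,\gamma)+\ell_n\Z$. Every side of $W_n$ is a full period of $A$, so $\nu_{W_n}(A)=\gamma/\ell_n$. On the other hand $\nu(A)=(q+1)\gamma$. The difference is
\[\nu(A)-\nu_{W_n}(A)=\gamma(\ell_n-\gamma)/\ell_n\ge\beta/2.\]
Either $A$ or its complement meets $[0,1)$ in at most $q+1$ intervals of length at most $\beta$. So \eqref{eq:disc} gives $\beta\lesssim_\ell n^{1/10}(n^{-1}+\sqrt{\beta/n})$, and hence $\beta=O(n^{-4/5})$. It follows that, for some integer $k\ge1$,
\begin{equation}\label{eq:side}
\ell=1/k,\qquad|\ell_n-1/k|=O(n^{-4/5}).
\end{equation}

\emph{Step 3: the Gaussian limit.} The measures $\pi_n$ are tight. Any limit point, convolved with the uniform law on $[0,1/k)$, gives $\nu$. Taking Fourier transforms shows that only one measure has this property, namely the uniform law on $\{0,1/k,\dots,(k-1)/k\}$. The integrand in \eqref{eq:covn} is bounded and depends continuously on the interval. So \eqref{eq:covn} converges to \eqref{eq:cov}. By Lindeberg's theorem, $X-\mathbb EX$ converges in law to the centered Gaussian vector with these covariances.

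Suppose that $k\le L$. The function $\varphi_0-\varphi_k$ is bounded and $1/k$-periodic with mean zero. So \eqref{eq:side} gives
\[|\mathbb EX_0-\mathbb EX_k|\lesssim\sqrt n\,|\ell_n-1/k|\to0.\]

By Skorokhod's representation theorem, we can therefore couple $X$ with Gaussian vectors $X^{(n)}$ as in Lemma \ref{lem:gauss} so that $X-X^{(n)}\to0$ in probability. Since $\Psi$ is Lipschitz, \eqref{eq:cut} shows that
\[f-\zeta(\nu_{W_n})\,\tau\big(\Psi(X^{(n)})\big)\to0\quad\text{in probability.}\]
Neither $\tau$ nor a constant factor in $[0,1]$ increases a median difference. As $\frac12-\eps<s<t<\frac12+\eps$, we obtain
\[d_{s,t}(f,W_n)\le d_{\frac12-\eps,\frac12+\eps}\big(\Psi(X^{(n)})\big)+o(1).\]
Lemma \ref{lem:gauss} now gives \eqref{eq:goal}.
\end{proof}

\section{Applications to Subsets of $\R^n$}\label{sec:dist}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
We have $M_u(d_E,Q)\ge r$ if and only if $\mu_Q(d_E\ge r)\ge1-u$. So $E$ is $(s,t,\delta)$-porous exactly when $\|\log d_E\|_{s,t}\le\log(1/\delta)$. In that case \eqref{eq:exp}, applied to $f=\log d_E$, gives
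\[\int d_E^{\,a}\,d\mu_Q\le2e^{a\,m(Q)}\qquad\text{for }|a|\le\frac{c\,\eps}{N\log(1/\delta)}.\]
Taking $a=-\alpha$ and $a=\alpha/(p-1)$ proves the $A_p$ bound. Conversely, if $d_E^{-\alpha}\in A_p(\mu)$ with $\alpha>0$, then Chebyshev's inequality gives
\[s\,M_s(d_E,Q)^{-\alpha}\,(1-t)^{p-1}M_t(d_E,Q)^{\alpha}\le[d_E^{-\alpha}]_{A_p(\mu)}\]
for any $0<s<t<1$. So $E$ is $(s,t,\delta)$-porous for some $\delta$.

For the last assertion it suffices to treat $n=1$, since one can then take $E\times\R^{n-1}$. We use a variant of the example in \cite[Section 9]{PU}. Let $\beta\ge\eps^{-2}$, and set
\[g(x)=\log^+|x|,\qquad\Theta(x)=\beta\int_0^xe^{\beta g},\qquad E=\Theta^{-1}(\Z).\]
The gaps of $E$ have length at most $1/\beta$, so $\Theta'$ varies by a factor of at most $e$ on each of them. Hence adjacent gaps have comparable lengths, and on a gap $I$ the function $b=\log(d_E\Theta')$ equals $\log(d_E/|I|)+O(1)$.

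It follows that $\|b\|_{BMO}\lesssim1$. Indeed, an interval that contains no gap meets at most two gaps. There $b$ is, up to a constant and a bounded error, the logarithm of the distance to three points. An interval that contains a gap is covered by gaps of comparable total length, and the average of $|b|$ over each gap is bounded.

On any interval $I$ we have $d_{u,v}(|x|,I)\le(v-u)|I|$ and $M_u(|x|,I)\ge u|I|/2$. The medians of $|x|$ are continuous in the level, so
\[d_{u,v}(-g,I)\lesssim_\kappa v-u\qquad\text{for }\kappa/2\le u<v\le1-\kappa/2.\]
Put $\theta=\min\{\eps,\kappa\}/2$. Outside a proportion $\theta$ of $I$, the function $b$ is within $O(1/\theta)$ of its average. Since $\log d_E=b-\beta g-\log\beta$, we get
\[d_{s,t}(\log d_E,I)\le\beta\,d_{s-\theta,t+\theta}(-g,I)+O(1/\theta)\le C_\kappa\beta\eps .\]
Choose $\beta=\log(1/\delta)/(C_\kappa\eps)$, which is at least $\eps^{-2}$ by hypothesis. Then $E$ is $(s,t,\delta)$-porous.

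Finally let $\alpha>0$. On $[0,R]$ with $R$ large, the average of $d_E^{-\alpha}$ is at least a constant times $R^{\alpha\beta}$, and the average of $d_E^{\alpha}$ is at least a constant times $R^{-1}$. These constants do not depend on $R$. So $d_E^{-\alpha}\in A_2$ forces $\alpha\le1/\beta=C_\kappa\eps/\log(1/\delta)$.
\end{proof}

\end{document}
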